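# Dispersion on the tadpole graph by a two-term reflection formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ali Mehmeti, Ammari and Nicaise proved that the Schrödinger group on the tadpole graph satisfies $\|e^{itH}P_{ac}\|_{L^1\to L^\infty}\le C|t|^{-1/2}$, with $C$ independent of the length of the loop. We give a one-page proof. A two-term formula turns even solutions on the line into solutions on the graph, and a geometric series inverts it. The proof uses no resolvent, limiting absorption principle or van der Corput lemma. The same formula gives the exact norm of the propagator at every time and improves the known estimate for a shrinking loop.

## 1. Introduction

### The theorem

The tadpole graph $\mathcal R$ is a half-line, the *tail*, attached to a loop of length $L=2\ell>0$. A function on $\mathcal R$ is a pair $f=(f_1,f_2)$, with $f_1$ defined on $(0,\infty)$ and $f_2$ on $(-\ell,\ell)$. Thus
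$$\|f\|_1=\|f_1\|_1+\|f_2\|_1,\qquad \|f\|_\infty=\max(\|f_1\|_\infty,\|f_2\|_\infty).$$
The Kirchhoff Laplacian is the self-adjoint operator $Hu=(-u_1'',-u_2'')$ in $L^2(\mathcal R)$. Its domain $D(H)$ consists of the pairs of $W^{2,2}$ functions satisfying
$$u_1(0)=u_2(\ell)=u_2(-\ell),\qquad u_1'(0)=u_2'(\ell)-u_2'(-\ell). \tag{1}$$
This is the operator of [1], with the loop coordinate shifted by $\ell$. Let $P_{ac}$ be the projection onto its absolutely continuous subspace.

**Theorem 1.** *For all $L>0$, $t\ne0$ and $f\in L^1(\mathcal R)\cap L^2(\mathcal R)$,*
$$\|e^{itH}P_{ac}f\|_\infty\le \frac{2}{\sqrt{\pi|t|}}\,\|f\|_1 .$$

By density, $e^{itH}P_{ac}$ extends to $L^1(\mathcal R)$ with the same bound. This is the main theorem of [1] (Theorem 1.1 there), with an explicit constant.

### Previous work

The proof in [1] solves three linear systems to find the resolvent kernel, and splits that kernel into a meromorphic part and a continuous part. It then obtains the spectral resolution from Stone's formula, using limiting absorption and a contour integral around the embedded eigenvalues. Finally it applies van der Corput's lemma term by term to series expansions, in four cases. The later paper [2] extends this scheme to other graphs under additional hypotheses. I know of no simpler proof for the tadpole in the literature.

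Dispersion is also known for step coefficients on the line (Banica [3]), for regular trees by reduction to that case (Ignat [7]), and for general trees with finitely many edges and infinite ends (Banica and Ignat [4]). A reduction like that of [7] could be applied to the symmetric part of the tadpole. That would only move the resolvent analysis into a citation of [3].

### What is new

The main contribution is the proof in Section 2. It shows, by the explicit map (3), that the absolutely continuous part of $H$ is similar to the free Laplacian on even functions. The map both identifies $P_{ac}$ and gives the estimate. The only inputs are the spectral theorem and the free propagator on $\mathbb R$.

Section 3 is not needed for Theorem 1. It computes $\|e^{itH}P_{ac}\|_{L^1\to L^\infty}$ exactly (Theorem 2) and sharpens the second theorem of [1] (Theorem 3). To my knowledge, both statements are new.

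The underlying ideas are classical. The construction is a form of Kelvin's method of images; see Bobrowski [5] for its use with semigroups. Transferring dispersion through an $L^p$-bounded intertwining operator is the idea behind Yajima's work on wave operators [10]. The eigenfunctions confined to the loop appear in [6, 8].

## 2. Proof of Theorem 1

Let $A=-d^2/dy^2$ act in the space $L^2_e(\mathbb R)$ of even square-integrable functions, with domain the even functions in $W^{2,2}(\mathbb R)$. By the Fourier transform, $A$ has purely absolutely continuous spectrum, and for $g\in L^1\cap L^2_e$,
$$e^{itA}g=k_t*g,\qquad k_t(y)=c_t\,e^{-iy^2/4t},\qquad |c_t|=(4\pi|t|)^{-1/2}. \tag{2}$$
Call a function $f$ on $\mathcal R$ *symmetric* if $f_2$ is even.

### Step 1. From the line to the graph

For an even function $g$ on $\mathbb R$, define a symmetric function $Tg$ on $\mathcal R$ by
$$\boxed{\;(Tg)_1(x)=\tfrac32\,g(x+\ell)-\tfrac12\,g(x-\ell),\qquad (Tg)_2=g|_{(-\ell,\ell)}.\;} \tag{3}$$
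The map $T:L^2_e(\mathbb R)\to L^2(\mathcal R)$ is bounded, and $\|Tg\|_\infty\le2\|g\|_\infty$.

Let $g\in D(A)$. Since $g$ is even and $g'$ is odd,
$$(Tg)_1(0)=g(\ell)=g(-\ell),\qquad (Tg)_1'(0)=2g'(\ell)=g'(\ell)-g'(-\ell).$$
These are the conditions (1). Hence $Tg\in D(H)$ and $HTg=TAg$.

It follows that $e^{-itH}Te^{itA}g$ has zero derivative in $t$. So $e^{itH}T=Te^{itA}$ on $D(A)$, and by density on $L^2_e(\mathbb R)$. Spectral measures are determined by their Fourier transforms, so
$$\varphi(H)\,T=T\,\varphi(A)\qquad\text{for every bounded Borel function }\varphi. \tag{4}$$

### Step 2. From the graph to the line

*Claim. Every symmetric $f\in L^2(\mathcal R)$ equals $Tg$ for some $g\in L^2_e(\mathbb R)$. If also $f\in L^1(\mathcal R)$, then this $g$ satisfies $\|g\|_1\le2\|f\|_1$.*

Lay the loop and the tail end to end on the line, and sum a geometric series of translates:
$$h(y)=\begin{cases}0,&y<-\ell,\\ f_2(y),&|y|<\ell,\\ \tfrac23 f_1(y-\ell),&y>\ell,\end{cases}
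\qquad G(y)=\sum_{n\ge0}3^{-n}h(y-nL),\qquad g(y)=G(|y|). \tag{5}$$
Then $\|G\|_p\le\frac32\|h\|_p$ for $p=1,2$. In particular $g\in L^2_e(\mathbb R)$.

The function $G$ vanishes on $(-\infty,-\ell)$ and equals the even function $f_2$ on $(-\ell,\ell)$. Therefore $g=G$ on all of $(-\ell,\infty)$, and $(Tg)_2=f_2$. Since $G(y)-\frac13G(y-L)=h(y)$, we also have, for $x>0$,
$$(Tg)_1(x)=\tfrac32\bigl[G(x+\ell)-\tfrac13G(x-\ell)\bigr]=\tfrac32\,h(x+\ell)=f_1(x).$$
Thus $Tg=f$. If $f\in L^1(\mathcal R)$, then
$$\|g\|_1=2\|G\|_1-\|f_2\|_1\le3\bigl(\|f_2\|_1+\tfrac23\|f_1\|_1\bigr)-\|f_2\|_1=2\|f\|_1 .$$

### Step 3. The projection $P_{ac}$ is symmetrization

Let $P$ replace $f_2$ by its even part and leave $f_1$ unchanged. This is the orthogonal projection onto the symmetric functions, and $\|Pf\|_1\le\|f\|_1$.

The kernel of $P$ consists of the pairs $(0,f_2)$ with $f_2$ odd. It has the orthogonal basis $(0,\sin(n\pi y/\ell))$, $n\ge1$. These functions satisfy (1), so they are eigenfunctions of $H$. Hence $P_{ac}$ vanishes on $\ker P$.

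By Step 2, every element of the range of $P$ has the form $Tg$. If $N\subset\mathbb R$ is a Borel set of Lebesgue measure zero, then (4) gives $\mathbf 1_N(H)Tg=T\mathbf 1_N(A)g=0$. So $Tg$ lies in the absolutely continuous subspace. Hence $P_{ac}=P$.

### Conclusion

Given $f\in L^1\cap L^2$, use Steps 2 and 3 to write $P_{ac}f=Tg$ with $\|g\|_1\le2\|f\|_1$. By (4) and (2),
$$\|e^{itH}P_{ac}f\|_\infty=\|Te^{itA}g\|_\infty\le2\|k_t*g\|_\infty\le\frac{2\|g\|_1}{\sqrt{4\pi|t|}}\le\frac{2\|f\|_1}{\sqrt{\pi|t|}}.\qquad\blacksquare$$

Step 3 also reproves the result of [1] that $H$ has no singular continuous spectrum.

## 3. Two further consequences

### The kernel on the tail

Put $r_0=-\frac13$ and $r_n=8\cdot3^{-n-1}$ for $n\ge1$. Summing geometric series gives
$$\sum_{n\ge0} r_n=1,\qquad\sum_{n\ge0}|r_n|=\tfrac53,\qquad\sum_{n\ge0} r_n^2=1,\qquad\sum_{n\ge0} n\,r_n=2. \tag{6}$$

**Lemma.** *Let $\varphi$ be a bounded Borel function such that $\varphi(A)$ acts on $L^1\cap L^2_e$ by convolution with a bounded continuous even function $k$. Let $f=(f_1,0)\in L^1\cap L^2$. Then $(\varphi(H)f)_1(x)=\int_0^\infty K(x,y)f_1(y)\,dy$, where*
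$$K(x,y)=k(x-y)+\sum_{n\ge0}r_n\,k(x+y+nL). \tag{7}$$

The $n$th term describes a wave that has gone $n$ times around the loop, an interpretation noted at the end of [1].

*Proof.* Since $f_2=0$, the function $g$ in (5) is $G(y)+G(-y)$. Hence
$$(k*g)(z)=\frac23\sum_{n\ge0}3^{-n}\int_0^\infty\bigl[k(z-y-\ell-nL)+k(z+y+\ell+nL)\bigr]f_1(y)\,dy,$$
with absolute convergence. By (4), $\varphi(H)f=T(k*g)$. Applying (3) gives the kernel
$$\begin{aligned}K(x,y)={}&\sum_{n\ge0}3^{-n}\bigl[k(x-y-nL)-\tfrac13k(x-y-(n+1)L)\bigr]\\&+\sum_{n\ge0}3^{-n}\bigl[k(x+y+(n+1)L)-\tfrac13k(x+y+nL)\bigr].\end{aligned}$$
The first sum telescopes to $k(x-y)$. The second is the series in (7). $\blacksquare$

### The exact norm

For $\beta\in\mathbb R$, define
$$M(\beta)=\max_{|w|=1}\Bigl|\sum_{n\ge0}r_n\,e^{-i\beta n^2}w^n\Bigr|.$$
By (6), Parseval's identity and the triangle inequality, $1\le M(\beta)\le\frac53$.

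**Theorem 2.** *For all $L>0$ and $t\ne0$,*
$$\|e^{itH}P_{ac}\|_{L^1\to L^\infty}=\frac{1+M(L^2/4t)}{\sqrt{4\pi|t|}}.$$
*Consequently, the best constant $C_*$ in the estimate $\|e^{itH}P_{ac}\|_{L^1\to L^\infty}\le C_*|t|^{-1/2}$ satisfies*
$$\frac{6}{5\sqrt\pi}\le C_*\le\frac{4}{3\sqrt\pi}.$$

*Proof.* Split $e^{itH}P_{ac}$ into four blocks, according to whether the input and the output are on the tail or on the loop. Its $L^1\to L^\infty$ norm is the largest of the four block norms.

On the loop, $T$ is just restriction. So the last display of Section 2 holds there without the factor $2$ coming from $T$, and the two blocks with output on the loop have norm at most $2|c_t|$. The loop-to-tail block obeys the same bound by duality, because $(e^{itH}P_{ac})^*=e^{-itH}P_{ac}$.

The norm of the tail-to-tail block is $\sup_{x,y>0}|K(x,y)|$, where $K$ is the continuous kernel (7) with $k=k_t$. Put $\beta=L^2/4t$ and $w=e^{-iL(x+y)/2t}$. Factoring out $k_t(x+y)$ gives
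$$|K(x,y)|=|c_t|\,\Bigl|e^{ixy/t}+\sum_{n\ge0}r_n\,e^{-i\beta n^2}w^n\Bigr|\le|c_t|\,(1+M(\beta)).$$
This bound is attained. Indeed, $w$ is periodic in $\sigma=x+y$ and covers the unit circle, so we can fix $\sigma$ with $\sigma^2>8\pi|t|$ for which the series has modulus $M(\beta)$. With $\sigma$ fixed, $xy$ ranges over $(0,\sigma^2/4]$. Thus $e^{ixy/t}$ can be given the same argument as the series.

Since $1+M(\beta)\ge2$, the tail-to-tail block has the largest norm. This proves the formula.

The upper bound on $C_*$ follows from $M\le\frac53$. For the lower bound, take $\beta=\pi/2$ and $w=-i$. The series becomes
$$\sum_{n\ge0}(-1)^{n(n+1)/2}r_n=-\frac13-\frac{r_1+r_2}{1+\frac19}=-\frac75,$$
so $M(\pi/2)\ge\frac75$. $\blacksquare$

In particular, $C_*$ is strictly larger than the best constant $1/\sqrt\pi$ for the Neumann half-line.

### The shrinking loop

Let $H_0$ be the Neumann Laplacian on $(0,\infty)$.

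**Theorem 3.** *Let $0\le a<b<\infty$, $t\ne0$ and $\varphi(\lambda)=e^{it\lambda}\mathbf 1_{(a,b)}(\lambda)$. For $f=(f_1,0)\in L^1\cap L^2$,*
$$\bigl\|(\varphi(H)f)_1-\varphi(H_0)f_1\bigr\|_{L^\infty(0,\infty)}\le\frac{8\sqrt2}{\pi}\,L\,(2\sqrt b-\sqrt a)\,|t|^{-1/2}\,\|f_1\|_1 .$$

Theorem 1.2 of [1] is this estimate with the larger coefficient $8\sqrt2\,L(2\sqrt b-\sqrt a)+2\sqrt2\,L^2(b-a)$.

*Proof.* The Lemma applies with
$$k(z)=\frac1{2\pi}\sum_{\pm}\int_{\sqrt a}^{\sqrt b}e^{i(t\mu^2\pm\mu z)}\,d\mu .$$
By even reflection, $\varphi(H_0)$ has the kernel $K_0(x,y)=k(x-y)+k(x+y)$. By (6) and (7),
$$|K(x,y)-K_0(x,y)|=\Bigl|\sum_{n\ge1}r_n\bigl[k(x+y+nL)-k(x+y)\bigr]\Bigr|\le2L\,\|k'\|_\infty .$$
To handle the sharp frequency cutoff we use van der Corput's lemma [9, pp. 332–334]. It states that if $\Phi$ and $\psi$ are smooth on $[p,q]$, $\Phi$ is real and $|\Phi''|\ge m>0$, then
$$\Bigl|\int_p^q e^{i\Phi}\psi\,d\mu\Bigr|\le\frac{8}{\sqrt m}\Bigl(|\psi(q)|+\int_p^q|\psi'|\,d\mu\Bigr).$$
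Taking $\Phi(\mu)=t\mu^2\pm\mu z$, $\psi(\mu)=\mu$ and $m=2|t|$ gives
$$\|k'\|_\infty\le\frac{4\sqrt2}{\pi}\,(2\sqrt b-\sqrt a)\,|t|^{-1/2}.$$
Integrating the resulting bound on $|K-K_0|$ against $|f_1|$ proves the theorem. $\blacksquare$
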